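\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lt}{\widetilde{L}}

\begin{document}
\title{On irrational right simplices: quasi-polynomial Ehrhart functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20, 11P21, Secondary 11J87, 11M32, 11R11}
\keywords{Ehrhart functions, period collapse, irrational polytopes, Barnes zeta function, real quadratic fields}

\begin{abstract}
Cristofaro-Gardiner, Li and Stanley found all right triangles of irrational slope whose Ehrhart function is a quasi-polynomial. We solve the same problem in every dimension for right simplices with algebraic intercepts, under a non-resonance condition that takes the place of the irrationality of the slope. The intercepts must lie in a single real quadratic field. Over such a field we give a finite necessary and sufficient criterion, with no hypothesis.

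In particular, every even dimension contains infinitely many non-homothetic right simplices with a polynomial Ehrhart function and no rational intercept. We also classify the right tetrahedra with an algebraic intercept and a quasi-polynomial Ehrhart function.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the \textit{Ehrhart function}
\begin{align}\label{def.L}
L(t):=\#\Big\{m\in\N^d \ \Big| \ \frac{m_1}{\alpha_1}+\dots+\frac{m_d}{\alpha_d}\leq t\Big\} \qquad\qquad (t=1,2,\dots)
\end{align}
of a right simplex $\Delta(\alpha)\subset\R^d$. The vertices of $\Delta(\alpha)$ are the origin and one point on each positive coordinate axis, the positive real numbers $\alpha_1,\dots,\alpha_d$ are its \textit{intercepts}, and $\N=\{0,1,2,\dots\}$. If the intercepts are rational, then by Ehrhart's theorem \cite{Eh} $L$ is a \textit{quasi-polynomial}, that is, a polynomial in $t$ with periodic coefficients.

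The study of irrational intercepts goes back to Hardy and Littlewood \cite{HL} for $d=2$ and to Spencer \cite{Sp} for general $d$. They approximated $L$ by a polynomial coming from the multiple zeta function of Barnes \cite{Ba}, and the error is governed by small divisors. Borda \cite{Bo} estimated this error for algebraic intercepts by means of Schmidt's theorem on simultaneous approximation.

Cristofaro-Gardiner, Li and Stanley \cite{CLS} discovered that the irregular part of $L$ can disappear at all integers $t$. They proved that for $d=2$ and $\alpha_1/\alpha_2\notin\Q$, the function $L$ is a quasi-polynomial if and only if
\begin{align}\label{CLS}
\alpha_1+\alpha_2\in\Z \qquad\text{and}\qquad \frac{\alpha_1}{\alpha_2}+\frac{\alpha_2}{\alpha_1}\in\Z.
\end{align}
Their question was how often an irrational polytope behaves in this way, and they remarked that they knew few essentially different examples in higher dimension. The right simplices that they exhibit all have just two irrational intercepts. Le \cite{Le} constructed further polygons. To our knowledge, no classification has been published for any $d\geq3$.

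We treat every dimension, and we prove that
\begin{itemize}
\item a non-resonant simplex with algebraic intercepts can have a quasi-polynomial Ehrhart function only if all its intercepts lie in one real quadratic field,
\item over a real quadratic field, the question is decided by finitely many explicit identities between rational functions of one variable, and
\item these identities follow from integrality conditions on traces that extend \eqref{CLS}, and for reduced simplices they are equivalent to those conditions.
\end{itemize}
The terms \textit{non-resonant} and \textit{reduced} are explained in Definition~\ref{Def}. Every triangle of irrational slope has both properties. We do not settle the problem for arbitrary real intercepts, and the cases left open are listed at the end of the paper.

The argument has three steps. The Laplace transform of the counting function is essentially the kernel of Barnes' integral, and its poles lie on $d$ arithmetic progressions. Restricting to integers $t$ superposes poles that differ by a multiple of $2\pi\ii$. We first show that, if $L$ is a quasi-polynomial, the superposed poles at irrational frequencies must cancel. Next we turn this cancellation into an identity of rational functions on a torus and compare the terms of lowest order, as one does with fixed point formulas for circle actions (cf.\ \cite{Ko}). The orders turn out to be values of a convex function, and this rules out every irrationality that is not quadratic. Finally, over a quadratic field, the poles of highest order of these rational functions show that Galois conjugation permutes the intercepts of a reduced simplex.

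There are four sections. The first contains the statements, together with two examples from which we derive Corollaries \ref{Cor.units} and \ref{Cor.tetra}. The other three carry out the three steps in order.

\section{Main results}

\subsection{The Laplace transform of $L$}

We write $\e(z):=\e^{2\pi\ii z}$, and $\|x\|$ for the distance from $x$ to $\Z$. Two nonzero real numbers are \textit{commensurable} if their ratio is rational. The numbers $a_j:=1/\alpha_j$ are the \textit{weights} of $\Delta(\alpha)$, and we put
\begin{align*}
\kappa:=a_1+\dots+a_d, \qquad \Lambda:=\Z a_1+\dots+\Z a_d, \qquad I_0:=\{i\,|\,a_i\notin\Q\}.
\end{align*}
We assume throughout that $I_0$ is not empty.

Formula \eqref{def.L} defines $L(x)$ for all real $x$. Let $L^*(x)$ be the mean of the two one-sided limits of $L$ at $x$. Then $L=L^*+B/2$, where $B(x)$ counts the $m\in\N^d$ with $m\cdot a=x$. The affine span of the rational solutions of $a\cdot z=1$ meets $\R_{\geq0}^d$ in a rational polytope, possibly empty, and $B$ is the Ehrhart function of this polytope. So on the positive integers $L$ and $L^*$ differ by a quasi-polynomial.

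Integrating term by term gives
\begin{align*}
G(u):=\int_0^\infty L(x)\e^{-ux}dx=\frac1u\prod_{j=1}^d\big(1-\e^{-ua_j}\big)^{-1}.
\end{align*}
The poles of $G$ are the points $2\pi\ii k\alpha_i$ with $k\in\Z$. If $\lambda\in\R$ is irrational, then the congruence $k\alpha_i\equiv\lambda \bmod 1$ has at most one solution $k$ for $i\in I_0$, and none for $i\notin I_0$. When the irrational intercepts are pairwise incommensurable, the corresponding poles are simple, and $2\pi\ii$ times the sum of their residues is
\begin{align}\label{def.rho}
\rho(\lambda):=\sum_{\substack{i\in I_0,\ k\in\Z\\ k\alpha_i\equiv\lambda \bmod 1}}\frac1k\prod_{j\not=i}\big(1-\e(-k\alpha_ia_j)\big)^{-1} \qquad\qquad (\lambda\in\R\smallsetminus\Q).
\end{align}

\subsection{Statement of the main results}

\begin{definition}\label{Def}
The \emph{rank} of $\Delta(\alpha)$ is the dimension of the $\Q$-span of $1,a_1,\dots,a_d$. The simplex is \emph{non-resonant} if every $\Q$-linearly dependent subfamily of its weights has $1$ in its $\Q$-span. It is \emph{reduced} if $\Lambda\cap\Q a_i=\Z a_i$ for all $i\in I_0$.
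\end{definition}

Geometrically, non-resonance says that if a face of the slanted facet is parallel to a nonzero lattice vector, then its affine span contains a rational point. This holds for generic weights in any given real number field $K$, since it is enough that every family of at most $[K:\Q]$ weights be independent.

Recall that a sequence is \textit{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

\begin{theorem}\label{Thm.crit}
Suppose that either $\Delta(\alpha)$ has rank two, or it is non-resonant and its intercepts are algebraic. Then the following are equivalent.
\begin{enumerate}[$(i)$]
\item The Ehrhart function $L$ is a quasi-polynomial.
\item The Ehrhart function $L$ is P-recursive.
\item The intercepts lie in a real quadratic field, the irrational ones are pairwise incommensurable, and $\rho(\lambda)=0$ for every irrational $\lambda$.
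\end{enumerate}
If these conditions fail, then the unit circle is a natural boundary of $\sum_tL(t)z^t$.
\end{theorem}

A simplex with intercepts in a real quadratic field $K=\Q(\sqrt D)$ has rank two, so the theorem always applies to it. Suppose that its irrational intercepts are pairwise incommensurable. For $i\in I_0$, define $u_i,s_i,r_i\in\Q$ and $\mu_i\in K$ by
\begin{align}\label{coord}
a_i=u_i(\sqrt D-s_i), \qquad \mu_i:=\sqrt D+s_i, \qquad r_i:=\mu_ia_i=u_i(D-s_i^2).
\end{align}
The $s_i$ are distinct. Let $c_{ij}$ be the coefficient of $\sqrt D$ in $\mu_ia_j$. It equals $u_j(s_i-s_j)$ if $j\in I_0$, and $a_j$ otherwise. For a $\Q$-linear map $\theta:K\to\Q$ and $b\in\Q/\Z$, set
\begin{align}\label{def.R}
R_{\theta,b}(\xi):=\sum_{\substack{i\in I_0,\ r_i\theta(1)\in\Z\\ s_i\theta(1)\equiv b \bmod 1}}\frac1{r_i}\prod_{j\not=i}\Big(1-\e\big(-\theta(\mu_ia_j)-c_{ij}\xi\big)\Big)^{-1}.
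\end{align}
For a suitable integer $M$, this is a rational function of $\e(\xi/M)$ with cyclotomic coefficients.

\begin{proposition}\label{Prop.finite}
The function $\rho$ vanishes identically if and only if all the $R_{\theta,b}$ do. It suffices to test an explicit finite set of pairs $(\theta,b)$.
\end{proposition}

For reduced simplices these identities can be solved. We write $x'$ for the conjugate of $x\in K$, and $\Tr(x):=x+x'$.

\begin{theorem}\label{Thm.trace}
The Ehrhart function of $\Delta(\alpha)$ is a quasi-polynomial if the following three conditions hold.
\begin{enumerate}[$(i)$]
\item The intercepts lie in a real quadratic field and are permuted by conjugation.
\item The irrational intercepts are pairwise incommensurable.
\item The traces $\Tr(\alpha_i)$ and $\Tr(\alpha_i/\alpha_j)$ are integers for all $i\in I_0$ and all $j$.
\end{enumerate}
If $\Delta(\alpha)$ is reduced and satisfies the hypothesis of Theorem~\ref{Thm.crit}, then these conditions are also necessary.
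\end{theorem}

\noindent\textbf{Example 1.} Let $\varepsilon>1$ be a unit of norm $1$ in a real quadratic field, and let $S=-S$ be a finite set of at least two integers. Conjugation permutes the numbers $\varepsilon^n$ ($n\in S$), and the ratio of any two of them is an irrational algebraic integer. So Theorem~\ref{Thm.trace} applies. Dilating the simplex by a period of its Ehrhart function, we obtain the following.

\begin{corollary}\label{Cor.units}
There is a positive integer $M$ such that the right simplex with intercepts $M\varepsilon^n$ $(n\in S)$ has a polynomial Ehrhart function. In every even dimension, infinitely many pairwise non-homothetic right simplices have a polynomial Ehrhart function and no rational intercept.
\end{corollary}

The intercepts $2\pm\sqrt3$, $3\pm\sqrt3$ also satisfy the three conditions. So do the intercepts $6\sqrt5\,\phi^n$ with $n=\pm1,\pm3$, where $\phi=(1+\sqrt5)/2$. For the last simplex we show at the end of Section~4 that
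\begin{align}\label{golden}
L(t)=1350t^4+1350t^3+\frac{861}2t^2+\frac{93}2t+1.
\end{align}

\noindent\textbf{Example 2.} Let $d=3$. Suppose that some intercept is algebraic and that $L$ is a quasi-polynomial. The weights are not all commensurable, by Theorem~\ref{Thm.crit} in rank two. By Lemma~\ref{Lem.kappa} below, their sum and product are rational, so all of them are algebraic. Since $\kappa\in\Q$, the simplex can be resonant only if two irrational weights are commensurable, and then its rank is two. Hence Theorem~\ref{Thm.crit} applies in every case.

By Lemma~\ref{Lem.Todd} below, the irrational weights are the roots of a polynomial over $\Q$ of degree $|I_0|\leq3$. They are quadratic, so after renumbering $\alpha_2=\alpha_1'$ and $\alpha_3\in\Q$. The equation $\rho(\alpha_1)=0$ requires a second term in \eqref{def.rho}, so $T:=\alpha_1+\alpha_2$ is an integer. Put
\begin{align*}
x_1:=\frac{\alpha_1}{\alpha_2}=\frac{T}{\alpha_1\alpha_2}\,\alpha_1-1 \qquad\text{and}\qquad x_2:=a_3\alpha_1.
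\end{align*}
Then $\rho(k\alpha_1)=0$ says that
\begin{align*}
\big(1-\e(-kx_1)\big)\big(1-\e(-kx_2)\big)=\big(1-\e(kx_1')\big)\big(1-\e(kx_2')\big) \qquad\qquad (k\in\Z).
\end{align*}
The coefficients of $\sqrt D$ in $x_1$ and $x_2$ have the same sign. By the independence of characters, $\{x_1,x_2\}$ and $\{-x_1',-x_2'\}$ therefore coincide modulo $1$. If the two coefficients differ, this means that $\Tr(x_1)$ and $\Tr(x_2)$ are integers. If they are equal, then $x_2=x_1+1$ and the same conclusion holds. Theorem~\ref{Thm.trace} gives the converse, so we have proved the following.

\begin{corollary}\label{Cor.tetra}
Let $\Delta(\alpha)$ be an irrational right tetrahedron with at least one algebraic intercept. Its Ehrhart function is a quasi-polynomial if and only if, after renumbering,
\begin{align*}
\alpha_1+\alpha_2, \qquad \frac{\alpha_1}{\alpha_2}+\frac{\alpha_2}{\alpha_1}, \qquad\text{and}\qquad \frac{\alpha_1+\alpha_2}{\alpha_3}
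\end{align*}
are integers.
\end{corollary}

\section{The poles of $G$}

The purpose of this section is to recover the poles of $G$ from the values of $L$ at integers. We call $L$ an \textit{eventual quasi-polynomial} if it agrees with a quasi-polynomial at all large integers.

\begin{lemma}\label{Lem.kappa}
If the weights are not all commensurable and $L$ is an eventual quasi-polynomial, then $a_1\cdots a_d$ and $\kappa$ are rational.
\end{lemma}

\begin{proof}
An integer-valued quasi-polynomial has rational coefficients, so it suffices to show that
\begin{align*}
a_1\cdots a_d\,L(x)=\frac{x^d}{d!}+\frac{\kappa x^{d-1}}{2(d-1)!}+o(x^{d-1}) \qquad\qquad (x\to+\infty).
\end{align*}
We may assume that $a_1/a_2\notin\Q$. For $d=2$ the formula is due to Hardy and Littlewood \cite{HL}, and a short proof is given in \cite[\S2]{CLS}. For $d\geq3$, sum the formula for the first $d-1$ weights over the points $x-ma_d\geq0$ with $m\in\N$, and use
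\begin{align*}
\sum_m(x-ma_d)^p=\frac{x^{p+1}}{(p+1)a_d}+\frac{x^p}2+O(x^{p-1}) \qquad\qquad (p\geq1).
\end{align*}
\end{proof}

\subsection{Simplices of rank two}

We call $f:\R\to\C$ \textit{regular} if it is a finite sum of periodic, piecewise polynomial functions, each of which is everywhere equal to the mean of its one-sided limits. We denote by $\widehat f(\mu)$ the mean value of $f(x)\e(-\mu x)$ over $\R$.

\begin{lemma}\label{Lem.regular}
Let $f$ be regular. For irrational $\lambda$, the mean value of $f(t)\e(-\lambda t)$ over the positive integers is the finite sum $\sum_{\mu\equiv\lambda \bmod 1}\widehat f(\mu)$. These mean values all vanish if and only if the restriction of $f$ to $\Z$ is periodic.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $f$ is periodic. If its period is rational, both quantities are zero. Otherwise the assertion is clear for trigonometric polynomials, and it extends to $f$ by Weyl's equidistribution theorem.

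A periodic sequence has zero mean against $\e(-\lambda t)$. Conversely, suppose that all the mean values vanish. For a sufficiently divisible $M$ and any $t_0\in\Z$, we can collect the summands of $f$ so that
\begin{align*}
f(t_0+Mn)=c+\sum_l\varphi_l(n\beta_l) \qquad\qquad (n\in\Z).
\end{align*}
Here the $\varphi_l$ are regular of period $1$, and the $\beta_l$ span distinct lines in $\R/\Q$. For $k\not=0$, the coefficient $\widehat\varphi_l(k)$ is the mean over $n$ of $f(t_0+Mn)\e(-k\beta_ln)$. This is a linear combination of the mean values above, so it is zero. Being regular, each $\varphi_l$ is then constant.
\end{proof}

\begin{proposition}\label{Prop.rank2}
Suppose that $\Delta(\alpha)$ has rank two. Consider the following condition:
\begin{align}\label{cancel}
\sum_{\substack{\mu\in\Z\alpha_1\cup\dots\cup\Z\alpha_d\\ \mu\equiv\lambda\bmod 1}}G(2\pi\ii\mu+v) \quad\text{is holomorphic at $v=0$ for all $\lambda\in\R\smallsetminus\Q$.}
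\end{align}
If $L$ is an eventual quasi-polynomial, then \eqref{cancel} holds. If \eqref{cancel} holds, then $L$ is a quasi-polynomial.
\end{proposition}

\begin{proof}
Let the group ring $\C[\Z+\Lambda]$ act on functions by $(X^zf)(x):=f(x-z)$. Define
\begin{align}\label{def.Lt}
\Lt(x):=L^*(x)+(-1)^dL^*(-x-\kappa),
\end{align}
so that $\Lt=L^*$ on $[0,\infty)$. Define $\Lt_J$ in the same way from the weights indexed by a subset $J$. Then $\Lt_\emptyset=1$, and $(1-X^{a_j})\Lt_J=\Lt_{J\smallsetminus\{j\}}$ for $j\in J$.

We separate the denominators of $G$ by the Nullstellensatz, as in \cite{Lei}. Let $J_1,\dots,J_q$ be the commensurability classes of the weights, and put $D_l:=\prod_{j\notin J_l}(1-X^{a_j})$. Since the rank is two, some positive integer $M$ lies in $\Z a_i+\Z a_j$ for all $i,j$ in different classes. A character of $\Z+\Lambda$ at which all the $D_l$ vanish is trivial on two such weights, and hence on $M$. So $(1-X^M)^n=\sum_lP_lD_l$ for some $n$ and some $P_l\in\C[\Z+\Lambda]$, and
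\begin{align}\label{def.g}
g:=(1-X^M)^n\Lt=\sum_lP_l\Lt_{J_l}.
\end{align}
If $b_l$ is a common multiple of the weights in $J_l$, then a power of $1-X^{b_l}$ annihilates the step function $\Lt_{J_l}$. By interpolation at the points $x+b_l\Z$, this function is a polynomial in $x$ with regular coefficients of period $b_l$. Therefore $g(x)=\sum_px^pg_p(x)$ with regular $g_p$.

Up to an entire function, the Laplace transform of $g$ is $(1-\e^{-Mu})^nG(u)$. Its principal part at $u=2\pi\ii\mu+v$ is $\sum_pp!\,\widehat g_p(\mu)v^{-p-1}$. For irrational $\lambda$, the factor $(1-\e^{-Mu})^n$ is the same function of $v$ for all $\mu\equiv\lambda$, and it is nonzero at $v=0$. By Lemma~\ref{Lem.regular}, condition \eqref{cancel} therefore holds if and only if every $g_p$ is periodic on $\Z$.

If the $g_p$ are periodic on $\Z$, then $g$ is a quasi-polynomial on $\Z$. By \eqref{def.g} so is $\Lt$, and hence $L$ is a quasi-polynomial on the positive integers.

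Conversely, let $L$ be an eventual quasi-polynomial. Then $g(t)=\sum_pt^pq_p(t)$ for large $t$, with periodic sequences $q_p$. Suppose that $g_p\not=q_p$ on $\Z$ for some $p$, and take the largest such $p$. Then $g_p(t)-q_p(t)\to0$ as $t\to+\infty$. By Lemma~\ref{Lem.regular}, $g_p$ is periodic on $\Z$, and so it equals $q_p$. This is a contradiction.
\end{proof}

\subsection{Simplices with algebraic intercepts}

We use Schmidt's subspace theorem \cite{Sc}. It states that if $\ell_1,\dots,\ell_N$ are linearly independent linear forms in $N$ variables with algebraic coefficients, and $\eta>0$, then the nonzero $x\in\Z^N$ with $\prod_i|\ell_i(x)|<|x|^{-\eta}$ lie in finitely many proper subspaces of $\Q^N$.

\begin{lemma}\label{Lem.Schmidt}
Let $\lambda$ and $a_j$ $(j\in J)$ be real algebraic numbers, with $1$ and the $a_j$ linearly independent over $\Q$. Let $\eta>0$. Then, for all but finitely many $n\in\Z$,
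\begin{align}\label{Schmidt}
\prod_{j\in J}\|(\lambda+n)a_j\|\geq|n|^{-1-\eta}.
\end{align}
\end{lemma}

\begin{proof}
Let $p_j$ be the integer nearest to $(\lambda+n)a_j$. Apply the subspace theorem to the forms $x_0$, $n$, and $(\lambda x_0+n)a_j-p_j$ at the points with $x_0=1$. If \eqref{Schmidt} fails infinitely often, then some nontrivial rational relation $c_0+cn+\sum_jc_jp_j=0$ holds infinitely often. Dividing by $n$ and passing to the limit gives $c+\sum_jc_ja_j=0$. So $c$ and the $c_j$ vanish, and then so does $c_0$, a contradiction.
\end{proof}

The irrational weights of a non-resonant simplex are pairwise incommensurable, so $\rho$ is defined for such a simplex.

\begin{proposition}\label{Prop.radial}
Suppose that $\Delta(\alpha)$ is non-resonant with algebraic intercepts. For every real algebraic irrational $\lambda$, we have
\begin{align*}
\lim_{\delta\to0^+}\delta\sum_{t\geq0}L^*(t)\e(-\lambda t)\e^{-\delta t}=\frac{\rho(\lambda)}{2\pi\ii}.
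\end{align*}
In particular, $\rho$ vanishes identically if $L$ is an eventual quasi-polynomial.
\end{proposition}

\begin{proof}
Implied constants may depend on $a$, $\lambda$ and $\eta$. Put $u:=\delta+2\pi\ii\lambda$. For $x\geq0$, Poisson summation gives
\begin{align*}
\sum_{t\geq x}\e^{-ut}=\lim_{R\to\infty}\sum_{|n|\leq R}\frac{\e^{-(u+2\pi\ii n)x}}{u+2\pi\ii n},
\end{align*}
where a term with $t=x$ is halved. The terms with $|n|>R$ contribute $O(\e^{-\delta x}/(R\|x\|))$ if $x\notin\Z$, by partial summation. They contribute $O(\e^{-\delta x}/R)$ if $x\in\Z$, by pairing $n$ with $-n$.

We sum over $x=m\cdot a$ with $m\in\N^d$. By Liouville's inequality there is a $c>0$ such that $\|x\|\gg(1+x)^{-c}$ whenever $x\notin\Z$. Taking $R:=\delta^{-d-c}$, we get
\begin{align}\label{Poisson}
\sum_{t\geq0}L^*(t)\e^{-ut}=\sum_{|n|\leq R}G(u+2\pi\ii n)+O(1).
\end{align}
Moreover,
\begin{align*}
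G(u+2\pi\ii n)\ll\frac1{1+|n|}\prod_{j=1}^d\max\big(\delta,\|(\lambda+n)a_j\|\big)^{-1}.
\end{align*}

Call a set $J$ of indices \textit{free} if $1$ is not in the $\Q$-span of the $a_j$ with $j\in J$. By non-resonance, Lemma~\ref{Lem.Schmidt} applies to every free set. If $J$ is not free, there is an integral relation $\sum_{j\in J}c_ja_j=c_0\not=0$, and then
\begin{align*}
\sum_{j\in J}|c_j|\cdot\|(\lambda+n)a_j\|\geq\|c_0\lambda\|>0 \qquad\qquad (n\in\Z).
\end{align*}
Hence there is an $\epsilon_0>0$ such that $\{j\,|\,\|(\lambda+n)a_j\|\leq\epsilon_0\}$ is free for every $n$.

Fix a small $\eta>0$. Let $\mathcal E$ be a finite set of integers that contains $0$ and every $n$ for which \eqref{Schmidt} fails for some free $J$. It contains every $n$ such that $G$ has a pole at $2\pi\ii(\lambda+n)$. So the terms of \eqref{Poisson} with $n\in\mathcal E$ add up to $\rho(\lambda)/(2\pi\ii\delta)+O(1)$.

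Sort the remaining $n$ into $O(\log^d(1/\delta))$ classes, according to the powers $\epsilon_j$ of $1/2$ determined by
\begin{align*}
\epsilon_j/2<\max\big(\delta,\|(\lambda+n)a_j\|\big)\leq\epsilon_j \qquad\qquad (1\leq j\leq d).
\end{align*}
Consider a non-empty class. The set $J:=\{j\,|\,\epsilon_j\leq\epsilon_0\}$ is free. Put $E:=\prod_{j\in J}\epsilon_j\geq\delta^d$. The class contributes $O(E^{-1}\sum_n|n|^{-1})$ to \eqref{Poisson}. By \eqref{Schmidt}, an element with $|n|$ minimal contributes $O(R^\eta)$.

Two distinct elements $n,\tilde n$ of the class satisfy $\prod_{j\in J}\|(n-\tilde n)a_j\|\ll E$. Lemma~\ref{Lem.Schmidt} with $\lambda=0$ then gives
\begin{align*}
|n-\tilde n|\gg E^{-1/(1+\eta)}\geq\delta^{d\eta}E^{-1}.
\end{align*}
So the other elements contribute $O(\delta^{-d\eta}\log R)$. For small $\eta$, the total over all classes is $o(1/\delta)$, which proves the limit formula.

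If $L$ is an eventual quasi-polynomial, then $\sum_tL^*(t)z^t$ is a rational function whose poles are roots of unity, and the limit is zero. For transcendental $\lambda$ the sum \eqref{def.rho} is empty.
\end{proof}

\section{The cancellation of residues}

We now draw algebraic consequences from the cancellation of poles.

\subsection{A family of convex functions}

Divide $I_0$ into \textit{blocks}, two indices being in the same block when their intercepts span the same line in $\R/\Q$. Fix a block $I$, and choose $\beta\in\R$ whose class spans its line. For $i\in I$ there are unique $s_i\in\Q$ and $r_i\in\Q^*$ with
\begin{align*}
\mu_i:=\beta+s_i=r_i\alpha_i.
\end{align*}
This agrees with \eqref{coord} when $\beta=\sqrt D$. We have $s_i=s_l$ if and only if $\alpha_i$ and $\alpha_l$ are commensurable.

Let $w_{ij}$ be the class of $\mu_ia_j$ in $\R/\Q$. It is zero exactly when $a_i$ and $a_j$ are commensurable. The $w_{ij}$ generate a free abelian group $\Gamma$. Write $y^w$ for the monomials of $\C[\Gamma]$, and consider in its field of fractions the elements
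\begin{align*}
F_i:=\prod_{j\,:\,w_{ij}\not=0}(1-y^{w_{ij}})^{-1} \qquad\qquad (i\in I).
\end{align*}

Choose a homomorphism $w\mapsto\tilde w$ lifting $\Gamma$ to $\R$, and define characters $y_k$ of $\Gamma$ by $y_k^w:=\e(-k\tilde w)$. Let $k$ run over the positive multiples of a sufficiently divisible integer. Then $\e(-k\mu_ia_j)=y_k^{w_{ij}}$, and the poles $2\pi\ii\mu$ of $G$ with $\mu\equiv k\beta\bmod1$ are given by $\mu=k\mu_i$ with $i\in I$. The functions $k\mapsto k^py_k^w$ ($p\in\N$, $w\in\Gamma$) are linearly independent. So a rational function of $k$ and $y$ that vanishes at all the points $(k,y_k)$ is zero. In particular, if the irrational intercepts are pairwise incommensurable and $\rho=0$, then
\begin{align}\label{identity}
\sum_{i\in I}F_i/r_i=0.
\end{align}

Let $\psi$ be a real-valued $\Q$-linear map with $\psi(1)=0$, defined on the field generated by the weights. Give $y^w$ the order $\psi(w)$. This defines a valuation on the field of fractions of $\C[\Gamma]$. In a vanishing sum, the initial forms of the terms of least order add up to zero. The order of $F_i$ is $h_\psi(s_i)$, where
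\begin{align*}
h_\psi(s):=\sum_{j=1}^d\max\big(0,-\psi(\beta a_j)-s\psi(a_j)\big) \qquad\qquad (s\in\R).
\end{align*}
We call $\psi$ \textit{generic} if $\psi(a_i)\not=0$ for all $i\in I$.

\begin{lemma}\label{Lem.convex}
The function $h_\psi$ is convex. If $\psi(a_i)\not=0$ and $s<s_i<\tilde s$, then
\begin{align*}
h_\psi(s_i)<\max\big(h_\psi(s),h_\psi(\tilde s)\big).
\end{align*}
Hence, for generic $\psi$, the minimum of $h_\psi$ on any set of points $s_i$ is attained at one point or at two neighbouring points of that set.
\end{lemma}

\begin{proof}
Every summand is convex. Since $\psi(\mu_ia_i)=0$, the $i$-th summand has a corner at $s_i$. So $h_\psi$ is not affine on $[s,\tilde s]$.
\end{proof}

\begin{proposition}\label{Prop.simple}
Condition \eqref{cancel} implies that the irrational intercepts are pairwise incommensurable, and hence that $\rho=0$.
\end{proposition}

\begin{proof}
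Let $\nu$ be the largest size of a commensurability class in the block $I$, and suppose that $\nu\geq2$. In the sums below, $i$ runs over representatives of the commensurability classes in $I$. We have
\begin{align*}
G(2\pi\ii k\mu_i+v)=\frac{\Phi_i(y_k,v)}{2\pi\ii k\mu_i+v}, \qquad\qquad \Phi_i(y,v):=\prod_{j=1}^d\big(1-y^{w_{ij}}\e^{-va_j}\big)^{-1}.
\end{align*}
Let $\Phi_{i,n}(y)$ be the coefficient of $v^{-n}$ in $\Phi_i$. The coefficients of $v^{-\nu}$ and $v^{1-\nu}$ in \eqref{cancel} give
\begin{align*}
\sum_i\frac{\Phi_{i,\nu}}{\mu_i}=0 \qquad\text{and}\qquad \sum_i\frac{\Phi_{i,\nu-1}}{\mu_i}-\frac1{2\pi\ii k}\sum_i\frac{\Phi_{i,\nu}}{\mu_i^2}=0,
\end{align*}
identically in $k$ and $y$. Thus $\sum_i\mu_i^{-p}\Phi_{i,\nu}=0$ for $p=1,2$.

Now $\Phi_{i,\nu}$ is a nonzero constant times $F_i$ if the class of $i$ has size $\nu$, and it is zero otherwise. For generic $\psi$, Lemma~\ref{Lem.convex} shows that at most two of these functions have the least order. Their initial forms satisfy both equations. As the $\mu_i$ are distinct, these initial forms vanish, which is absurd.
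\end{proof}

\subsection{The field of the intercepts}

In this subsection $\Delta(\alpha)$ is non-resonant, $K:=\Q(a_1,\dots,a_d)$ is a number field, and $\kappa\in\Q$. The maps $\psi$ then form a finite-dimensional real vector space, in which the generic ones are dense.

In a vanishing sum two terms have the least order. The next lemma shows that these two terms do not depend on $\psi$.

\begin{lemma}\label{Lem.pair}
Let $J$ be a non-empty subset of a block with $\sum_{i\in J}F_i/r_i=0$. There are neighbouring points $s_i,s_l$ of $\{s_j\,|\,j\in J\}$ such that $h_\psi(s_i)=h_\psi(s_l)$ for all $\psi$. Consequently
\begin{align}\label{zonotope}
\sum_{j=1}^d|\psi(\mu_ia_j)|=\sum_{j=1}^d|\psi(\mu_la_j)| \qquad\qquad \text{for all $\psi$.}
\end{align}
\end{lemma}

\begin{proof}
Number $J$ so that $s_1<\dots<s_n$. For $1\leq p<n$, consider the closed set
\begin{align*}
Z_p:=\{\psi\,|\,h_\psi(s_p)=h_\psi(s_{p+1})\}.
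\end{align*}
Since $\kappa\in\Q$, the difference $h_{-\psi}(s)-h_\psi(s)=\kappa\psi(\beta)$ does not depend on $s$. Hence $Z_p=-Z_p$. By Lemma~\ref{Lem.convex}, the $Z_p$ cover the generic maps, so they cover the whole space.

Suppose that $Z_p$ and $Z_q$ both contain generic maps, with $p<q$. Put
\begin{align*}
Y:=Z_1\cup\dots\cup Z_{q-1} \qquad\text{and}\qquad \widetilde Y:=Z_q\cup\dots\cup Z_{n-1}.
\end{align*}
If $\psi\in Y\cap\widetilde Y$, then the convex function $h_\psi$ is constant near $s_q$, and so $\psi(a_q)=0$. Hence the connected half-space $\psi(a_q)>0$ meets only one of $Y$ and $\widetilde Y$. By symmetry, the opposite half-space meets only the same one. This contradicts the fact that both contain generic maps.

So a single $Z_p$ contains all the generic maps, and it is the whole space. Adding the equalities for $\psi$ and $-\psi$ gives \eqref{zonotope}.
\end{proof}

\begin{lemma}\label{Lem.match}
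Suppose that a block $I$ satisfies \eqref{identity} and that $\beta$ is not quadratic. Then $I$ splits into pairs $\{i,l\}$ such that $|r_i|=|r_l|$ and the families $(w_{ij})_j$ and $(w_{lj})_j$ agree up to order and signs.
\end{lemma}

\begin{proof}
Let $J$, $i$ and $l$ be as in Lemma~\ref{Lem.pair}. The functions $\psi\mapsto|\psi(w)|$ attached to pairwise non-proportional $w$ are linearly independent. So \eqref{zonotope} holds separately for the terms lying on each line of $K/\Q$.

Suppose that $w_{ij}$ and $w_{in}$ are proportional, with $i,j,n$ distinct. Then $a_i,a_j,a_n$ span a plane, and by non-resonance this plane contains $1$. So $w_{ij}$ lies on the line spanned by $\beta$. Every other line thus contains at most one nonzero member of each family, and these members agree up to sign. It follows that $F_l/F_i$ is a signed monomial times a product of factors $(1-y^w)^{\pm1}$, with $w$ on the line of $\beta$.

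Since $\beta$ is not quadratic, no weight $a_j$ with $j\in I$ lies in $\Q+\Q\beta$. Hence there is a generic $\psi$ with $\psi(\beta)=0$. For this $\psi$, the quotient $F_l/F_i$ equals its own initial form. By Lemma~\ref{Lem.convex}, the terms $i$ and $l$ are the only terms of least order in the sum over $J$, so their initial forms cancel. Therefore
\begin{align}\label{pair.cancel}
F_i/r_i+F_l/r_l=0.
\end{align}
Starting from $J=I$ and removing one pair at a time, we split $I$ into pairs satisfying \eqref{pair.cancel}.

Finally, take a $\psi$ that is injective on $\Gamma$, and let $w^+$ be the one of $\pm w$ with positive order. Up to a signed monomial, $F_i^{-1}$ is $\prod_{j\not=i}(1-y^{w_{ij}^+})$. So \eqref{pair.cancel} implies that $|r_i|=|r_l|$ and that the two products are equal. The least positive order occurring in such a product identifies one of its factors. Cancelling this factor and repeating, we find that the two families agree.
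\end{proof}

\begin{proposition}\label{Prop.quadratic}
If $\rho=0$, then $K$ is a quadratic field.
\end{proposition}

\begin{proof}
Suppose first that $F:=\Q(\beta)$ is quadratic for some block, and take $i,l$ as in Lemma~\ref{Lem.pair}. The maps $\psi$ that vanish on $F$ form a module over $F\otimes\R\cong\R^2$. This module is spanned by maps satisfying $\psi(xz)=\sigma(x)\psi(z)$ for $x\in F$ and $z\in K$, where $\sigma$ is an embedding of $F$. For such a map, \eqref{zonotope} reads
\begin{align*}
\big(|\sigma\mu_i|-|\sigma\mu_l|\big)\sum_j|\psi(a_j)|=0.
\end{align*}
Since $\mu_i\not=\pm\mu_l$, all the $\psi(a_j)$ vanish. So every weight lies in $F$.

Now suppose that no block is quadratic. We derive a contradiction. By Lemma~\ref{Lem.match}, the set $I_0$ splits into pairs $\{i,l\}$. We call $m:=(\mu_i+\mu_l)/2$ the \textit{centre} of the pair. The centres are irrational and generate $K$.

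There are at least two blocks. Otherwise, take any pair $\{i,l\}$. The element $w_{il}$ is the class of $(s_i-s_l)a_l$, and it equals $\pm w_{lj}$ for some $j\not=l$. This puts $1/(\beta+s_l)$ in $\Q+\Q\beta$ if $j\notin I_0$, and in $\Q+\Q/(\beta+s_j)$ if $j\in I_0$. In either case $\beta$ is quadratic. So there are two centres $m_1,m_2$ with irrational ratio.

Let $\sigma,\tau$ be complex embeddings of $K$. The map $\sigma-\tau$ factors through $K/\Q$, so by Lemma~\ref{Lem.match} each pair satisfies
\begin{align*}
\sum_j\big((\sigma-\tau)(\mu_ia_j)\big)^2=\sum_j\big((\sigma-\tau)(\mu_la_j)\big)^2.
\end{align*}
As $\mu_i-\mu_l$ is a nonzero rational number, this is equivalent to
\begin{align}\label{centre}
\sigma(m)x_{\sigma\tau}+\tau(m)x_{\tau\sigma}=0, \qquad\qquad x_{\sigma\tau}:=\sum_j\sigma(a_j)\big(\sigma(a_j)-\tau(a_j)\big).
\end{align}
Put $C:=\sum_ja_j^2$, so that $x_{\sigma\tau}-x_{\tau\sigma}=\sigma(C)-\tau(C)$. If $\sigma$ and $\tau$ differ on $m_1/m_2$, then \eqref{centre} for $m_1$ and $m_2$ gives $x_{\sigma\tau}=x_{\tau\sigma}=0$, and so $\sigma(C)=\tau(C)$. If they agree on $m_1/m_2$, then both differ there from a third embedding. Hence $C$ is rational, and \eqref{centre} becomes
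\begin{align*}
\big(\sigma(m)+\tau(m)\big)\sum_j\big(\sigma(a_j)-\tau(a_j)\big)^2=0.
\end{align*}
The sum is nonzero when $\sigma\not=\tau$ are both real, or are complex conjugates. In these cases $\sigma(m)=-\tau(m)$ for every centre $m$.

It follows that $K$ has at most two real embeddings. Since $[K:\Q]\geq3$, it has a non-real embedding $\tau$, and every $\tau(m)$ is purely imaginary. Complex conjugation therefore induces an automorphism $x\mapsto x^*$ of $K$ with $m^*=-m$ for all centres. For each pair we get $\mu_i^*=-\mu_l$, and hence $a_i^*=\pm a_l$ because $|r_i|=|r_l|$. The weights are positive and $\kappa^*=\kappa$, so every sign is $+$.

Thus each pair has the form $\alpha_i=g+z$ and $\alpha_l=g-z$, where $g>0$ is rational and $z=m/r_i$. Since $z$ is real and $\tau(z)$ is purely imaginary,
\begin{align*}
\tau(a_i+a_l)=\frac{2g}{g^2+|\tau(z)|^2}<\frac2g<\frac{2g}{g^2-z^2}=a_i+a_l.
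\end{align*}
Summing over the pairs gives $\tau(\kappa)<\kappa$, which is impossible.
\end{proof}

\section{The quadratic case}

It remains to prove Theorem~\ref{Thm.crit}, Proposition~\ref{Prop.finite}, Theorem~\ref{Thm.trace}, and formula \eqref{golden}.

\subsection{On Theorem \ref{Thm.crit}}

We use the P\'olya--Carlson theorem \cite{Ca}: a power series with integer coefficients and radius of convergence $1$ either has the unit circle as a natural boundary, or equals $P(z)/(1-z^M)^n$ for some polynomial $P$.

\begin{proof}[Proof of Theorem \ref{Thm.crit}]
Under $(iii)$ the rank is two and \eqref{cancel} holds, so $(i)$ follows from Proposition~\ref{Prop.rank2}. Clearly $(i)$ implies $(ii)$. Under $(ii)$, the series $\sum_tL(t)z^t$ satisfies a linear differential equation with polynomial coefficients, so it has no natural boundary. By the P\'olya--Carlson theorem, it remains to prove $(iii)$ when $L$ is an eventual quasi-polynomial.

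Suppose that the rank is two. By Propositions \ref{Prop.rank2} and \ref{Prop.simple}, the irrational intercepts are pairwise incommensurable and $\rho=0$. By \eqref{identity}, some block contains two indices $i,l$, and $s_i\not=s_l$. Since $1$ and $a_i$ span all the weights, $1/(\beta+s_l)$ lies in $\Q+\Q/(\beta+s_i)$. So $\beta$ is quadratic and all the weights lie in $\Q(\beta)$.

If the rank were at least three, the simplex would be non-resonant with algebraic intercepts. Lemma~\ref{Lem.kappa} would give $\kappa\in\Q$, and Proposition~\ref{Prop.radial} would give $\rho=0$. By Proposition~\ref{Prop.quadratic} the rank would then be two, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.finite}]
Put $q:=\theta(1)$ and $\xi_\theta:=q\sqrt D-\theta(\sqrt D)$, and suppose that $q\not=0$. We have $k\alpha_i\equiv q\sqrt D+b\bmod1$ if and only if $k=qr_i$ and $qs_i\equiv b\bmod 1$. In that case $k\alpha_ia_j=q\mu_ia_j=\theta(\mu_ia_j)+c_{ij}\xi_\theta$. Hence
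\begin{align*}
\rho(q\sqrt D+b)=q^{-1}R_{\theta,b}(\xi_\theta).
\end{align*}
Since $\rho$ is zero outside $K$, it vanishes identically if the $R_{\theta,b}$ do.

Let $M$ be a common denominator of the $s_i$ and of the two coordinates of all the $\mu_ia_j$. The function $R_{\theta,b}$ does not change when multiples of $M$ are added to $\theta(1)$ and $\theta(\sqrt D)$, while the resulting points $\xi_\theta$ are dense in $\R$. This proves the converse.

A change of $\theta(\sqrt D)$ only translates the variable $\xi$. So it suffices to test the pairs with $\theta(\sqrt D)=0$, $\theta(1)\in r_i^{-1}\Z\cap[0,M)$ and $b\equiv s_i\theta(1)$, for $i\in I_0$.
\end{proof}

\subsection{On Theorem \ref{Thm.trace}}

We keep the notation \eqref{coord}. The first step applies to simplices that need not be reduced.

\begin{lemma}\label{Lem.Todd}
Suppose that condition $(iii)$ of Theorem~\ref{Thm.crit} holds. Then the product, the sum, and the sum of the squares of the irrational weights are rational.
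\end{lemma}

\begin{proof}
Let $n:=|I_0|$. We have $R_{0,0}=0$, so $n\geq2$. The rational weights contribute the same factor to every term of $R_{0,0}$. After cancelling it and putting $v:=2\pi\ii\xi$, the equation $R_{0,0}=0$ says that the residues of
\begin{align*}
\frac1{D-z^2}\prod_{j\in I_0}\big(1-\e^{-vu_j(z-s_j)}\big)^{-1}
\end{align*}
at the points $z=s_i$ add up to zero.

Expand in powers of $v$. The coefficient of $v^{k-n}$ is a rational function of $z$ of degree at most $k-n-2$, with poles only at the $s_i$ and at $\pm\sqrt D$. For $k\leq n$ it has no residue at infinity, so its residues at $\pm\sqrt D$ add up to zero. At these two points $u_j(z-s_j)$ takes the values $a_j$ and $a_j'$. Hence the first three coefficients of
\begin{align*}
\prod_{j\in I_0}\big(1-\e^{-va_j}\big)^{-1}=\frac{v^{-n}}{\prod_{j\in I_0}a_j}\exp\Big(\frac v2\sum_{j\in I_0}a_j-\frac{v^2}{24}\sum_{j\in I_0}a_j^2+\cdots\Big)
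\end{align*}
are fixed by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.trace}]
Assume the three conditions. For $i\in I_0$, let $i'$ be the index of $\alpha_i'$. We have $k\alpha_i\equiv-k\alpha_{i'}$ and $k\alpha_ia_j\equiv-k\alpha_{i'}a_j'$ modulo $1$. So the terms $(i,k)$ and $(i',-k)$ occur together in \eqref{def.rho} and cancel. By Theorem~\ref{Thm.crit}, $L$ is a quasi-polynomial.

For the converse, Theorem~\ref{Thm.crit} gives the quadratic field and condition $(ii)$, and Proposition~\ref{Prop.finite} gives $R_{\theta,b}=0$. Sum over $b$, multiply by $(2\pi\ii\xi)^{d-1}$, and let $\xi\to0$. We obtain
\begin{align}\label{top}
\sum_{i\in I_0\,:\,\theta(\mu_i\Lambda)\subseteq\Z}C_i=0 \quad\text{for all $\theta$,} \qquad\qquad C_i:=\frac1{r_i\prod_{j\not=i}c_{ij}}\not=0.
\end{align}
Call two indices \textit{equivalent} if they have the same lattice $\mu_i\Lambda$. We claim that the $C_i$ add up to zero over each equivalence class.

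To see this, identify the maps $\theta$ with elements of $K$ by the trace form. The condition in \eqref{top} then reads $\theta\in N_i$, where $N_i$ is the dual lattice of $\mu_i\Lambda$. The $N_i$ are homothetic, so they have the same multiplier ring $\mathcal O$. A lattice in a quadratic field is an invertible ideal of its multiplier ring \cite[\S7]{Co}.

Choose $N_i$ maximal under inclusion. If $N_l\not=N_i$, then $N_i\cap N_l$ is a proper $\mathcal O$-submodule of $N_i$, so it lies in $\mathfrak p_lN_i$ for some maximal ideal $\mathfrak p_l$. By the Chinese remainder theorem, some $\theta\in N_i$ lies in none of the $\mathfrak p_lN_i$. For this $\theta$, equation \eqref{top} is the claim for the class of $i$. We can then remove this class from \eqref{top} and continue.

In particular, every class has at least two elements. Comparing covolumes shows that $|D-s_i^2|$ is constant on a class. Since the simplex is reduced,
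\begin{align}\label{reduced}
\mu_i\Lambda\cap\Q=r_i\Z,
\end{align}
so $|r_i|$, and with it $|u_i|$, is also constant on a class. The positivity of $a_i$ shows that $u_i<0$ if and only if $s_i>\sqrt D$. This happens for at most one index in each class, so the sum of the $u_i$ over a class is non-negative.

By Lemma~\ref{Lem.Todd} we have
\begin{align*}
\sum_{i\in I_0}u_i=0 \qquad\text{and}\qquad \sum_{i\in I_0}u_i^2s_i=0.
\end{align*}
The first equation forces every class to be a pair $\{i,l\}$ with $s_i>\sqrt D$ and $u_l=-u_i$. Since $|D-s_l^2|=s_i^2-D$, either $s_l=-s_i$ or $|s_l|<\sqrt D$. In both cases $s_i+s_l\geq0$. The second equation now gives $s_l=-s_i$ for every pair, that is, $a_l=a_i'$. This proves $(i)$.

It follows that $\Lambda'=\Lambda$ and $\mu_i'=-\mu_{i'}$. So $\mu_i\Lambda$ is stable under conjugation, and \eqref{reduced} gives $\Tr(\mu_ia_j)\in r_i\Z$. In other words, $\Tr(\alpha_i/\alpha_j)$ is an integer.

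It remains to treat $\Tr(\alpha_i)=2s_i/r_i$. Take $\theta(1)=1/r_i$ and $b\equiv s_i/r_i$, so that the index $i$ occurs in \eqref{def.R}. If two conjugate indices $l,l'$ both occur there, then their terms cancel, because
\begin{align*}
r_{l'}=-r_l \qquad\text{and}\qquad \mu_{l'}a_j'=\mu_la_j-r_l\Tr(\alpha_la_j).
\end{align*}
Remove all such pairs. The remaining indices have distinct values of $|s_l|$. At $\xi=\ii T$ with $T\to+\infty$, the term $l$ has modulus asymptotic to a nonzero constant times $\e^{-2\pi Th(s_l)}$, where
\begin{align*}
h(s):=\sum_{j\in I_0}\max\big(0,u_j(s-s_j)\big)+\sum_{j\notin I_0}a_j.
\end{align*}
This function is convex, has a corner at every $s_l$, and is even by $(i)$. So the values $h(s_l)$ increase strictly with $|s_l|$, and the remaining terms cannot cancel. Therefore no term remains. In particular $i'$ occurs in \eqref{def.R}, which means that $-s_i/r_i\equiv s_i/r_i\bmod1$.
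\end{proof}

\begin{proof}[Proof of \eqref{golden}]
Consider first the intercepts $\sqrt5\,\phi^n$ ($n=\pm1,\pm3$), which satisfy the conditions of Theorem~\ref{Thm.trace}. Put $f:=\phi/\sqrt5$. Then $f+f'=1$, the weights are $f$, $f'$, $3f-f'$, $3f'-f$, their product is $1/25$, and $\kappa=3$.

We use the notation of the proof of Proposition~\ref{Prop.rank2}. The four curves $X^{a_j}=1$ cross pairwise transversally, at points where $X^2=1$ or $X^3=1$. Only the trivial character lies on more than two of them. Locally, the $D_l$ thus generate the cube of the maximal ideal at the trivial character, and the maximal ideal at every other crossing. So in \eqref{def.g} we may replace $(1-X^M)^n$ by $(1-X^1)(1-X^2)(1-X^3)$.

Then $g$ is a linear function plus a regular function whose nonzero frequencies are irrational. Since $\rho=0$, the regular part is periodic on $\Z$, and hence constant there. So $\Lt(t)$ is a quartic polynomial plus sequences of periods $2$ and $3$. Its leading coefficient is $25/24$, and by \eqref{def.Lt} it is invariant under $t\mapsto-3-t$. Counting gives the values $0$, $1/2$, $55/2$ at $t=-1,0,1$. These data determine
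\begin{align*}
\Lt(t)=\frac{25}{24}t^2(t+3)^2+\frac52t(t+3)+\begin{cases}1/2 & \text{if $3\mid t$,}\\ 5/6 & \text{otherwise.}\end{cases}
\end{align*}
Finally, $B$ is the Ehrhart function of the quadrilateral with vertices $(0,0)$, $(\frac13,0)$, $(\frac12,\frac12)$, $(0,\frac13)$. Pick's formula gives $B(6t)=6t^2+3t+1$, and \eqref{golden} is $\Lt(6t)+B(6t)/2$.
\end{proof}

\section*{Summary of cases}

The following table records what is proved about quasi-polynomiality for an irrational right simplex.

\begin{center}
\begin{tabular}{ll}
\hline
Simplex & Result\\
\hline
Rank two, not over a quadratic field & Never a quasi-polynomial\\
Over a real quadratic field & Finite criterion (Proposition~\ref{Prop.finite})\\
Over a real quadratic field, reduced & Trace conditions (Theorem~\ref{Thm.trace})\\
Rank at least three, algebraic, non-resonant & Never a quasi-polynomial\\
Tetrahedron with an algebraic intercept & Classified (Corollary~\ref{Cor.tetra})\\
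\hline
\end{tabular}
\end{center}

Two questions remain open. In rank at least three, we have not excluded simplices with a transcendental intercept, nor resonant simplices with $d\geq4$. In these cases the estimates in the proof of Proposition~\ref{Prop.radial} are not available. Over a real quadratic field, we do not know whether conjugation must permute the intercepts of a non-reduced simplex that satisfies the criterion.

\end{document}
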